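\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\vf}{\varphi}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
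\let\wh=\widehat

\title{\bf A short proof of the structure theorem for\\
invariant function algebras on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gichev's description of the maximal ideal
space of a bi-invariant function algebra on a compact Lie group. It
covers the polar decomposition, the invariant cones and the analytic
structure, the chains of one parameter semigroups, the Cartan
subsemigroups, and the criterion of antisymmetry in terms of a
maximal torus. The proof is carried out in finite dimensional
representations, where the key step is to take a determinant. It also
gives a better bound for the length of the chains. The
Hilbert--Mumford criterion for spherical orbits in Banach spaces is
deduced at the end.
\end{abstract}

\section*{Introduction}

Let $G$ be a compact group. An {\it invariant algebra} on $G$ is a
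uniformly closed subalgebra $A\subseteq C(G)$ which contains the
constants and is stable under translations from both sides. It is
{\it antisymmetric} if all its real functions are constant. The
convolution of measures turns the maximal ideal space $\cM_A$ into a
semigroup. A model to keep in mind is the algebra generated by the
matrix entries on $\mathrm U(n)$. Here $\cM_A$ is the semigroup of
all contractions of $\bbC^n$, the idempotents are the orthogonal
projections, and each point is a unitary matrix times a nonnegative
one.

Gichev \cite{G06} showed that this picture persists for every
invariant algebra on a compact Lie group, finitely generated or not.
Each idempotent $j$ carries a compact group $G^j$ and a pointed
invariant cone $C^j$ in its Lie algebra. The sets $G^j\exp(iC^j)$ are
subsemigroups of $\cM_A$ on which the functions of $A$ are analytic.
Comparable idempotents are joined by finite chains of one parameter
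semigroups. Every nonnegative element is conjugate to a point in the
hull of a maximal torus $T$. For connected $G$, the algebra is
antisymmetric exactly when the Haar measure of $T$ is multiplicative.
These statements, Theorems 11--15 of \cite{G06}, form the main result
of that paper. We refer to them together as the {\it structure
theorem}, and we prove it under the same hypotheses.

The abelian case goes back to Arens and Singer \cite{AS}. Wolf
\cite{Wo} and Gangolli \cite{Ga} proved that the invariant algebras
on a connected semisimple group are self-adjoint. Antisymmetric
algebras were then studied by Rider \cite{Ri} and Rozenberg
\cite{Ro}; see \cite{G06} for the further history. Finitely generated
algebras are related to reductive monoids \cite{Ar}, where it is known
that a zero can be reached from the centre (see \cite[Section~3]{JS}).
The only proof of the full structure theorem that we know is
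Gichev's. It uses peak sets and the spectra of averaged algebras, and
it obtains a first one parameter semigroup from a theorem of Bj\"ork
\cite{Bj} and Shilov's idempotent theorem. Inductions over quotient
groups then yield the chains, and a further induction yields
representing measures on central tori. The later paper \cite{G09}
treats antisymmetry on commutative homogeneous spaces by means of
Latypov's theorem on self-adjoint algebras.

None of these tools is needed below. We reverse the order of the
argument. A determinant shows directly that each idempotent is
represented by the Haar measure of a central torus of its stabilizer
(Lemma~\ref{det}). The criterion of antisymmetry follows at once, and
the chains are read off from the weights of this torus. Peak sets are
replaced by the variance identity (\ref{var}).

Several ingredients are borrowed. Determinants are the classical
device behind the theorems of Wolf and Gangolli. The description of
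characters by families of operators is Tannaka's. The stability of a
spectrum under operations which respect tensor products, such as the
polar decomposition, was used by Walter \cite{Wa} for
Fourier--Stieltjes algebras; see also \cite{LST}. The passage from
$L^2$ bounds to uniform bounds in Lemma~\ref{tann} and the Poisson
integral in Lemma~\ref{pois} come from \cite{G06}. The descent through
semigroups of weights resembles the procedure given there for tori.

The plan is as follows.

Section~1 fixes the notation. In Section~2, the points of $\cM_A$ are
identified with families of contractions. Section~3 deals with
idempotents and Section~4 with the polar decomposition. Up to this
point, $G$ is any compact group.

Section~5 contains the proof of the structure theorem
(Theorems~\ref{torus}--\ref{cartan}). It opens with the criterion of
antisymmetry, which depends only on Lemma~\ref{det} and the first
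paragraph of the proof of Theorem~\ref{anti}.

In Section~6 we deduce the infinite dimensional Hilbert--Mumford
criterion \cite[Theorem~19]{G06}. No result of \cite{G06} is assumed
anywhere.

\section{Preliminaries}

Throughout, $A$ is an invariant algebra on a compact Hausdorff group
$G$ with identity $e$, and $\|f\|$ is the sup-norm. Except in
Section~6, representations are continuous, unitary and finite
dimensional; $V_\tau$ is the space of $\tau$. Let $\cR$ be the class
of representations whose matrix elements belong to $A$. It contains
the trivial representation $\mathbf1$ and is closed under direct sums,
tensor products and passage to subrepresentations. The matrix elements
of its members form an algebra $A_\fin$, which is dense in $A$ by the
Peter--Weyl theorem. This algebra is the union of its finite
dimensional right invariant subspaces. Each of them, with the right
translations and the inner product of $L^2(G)$, is a member of $\cR$.

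The space $\cM_A$ of nonzero homomorphisms $A\to\bbC$ is compact in
the weak$^*$ topology. We write $f(\vf)$ for $\vf(f)$; note that
$|f(\vf)|\le\|f\|$. The evaluation at $g\in G$ is also denoted by $g$.
We do not assume that $A$ separates points, so the map $G\to\cM_A$
need not be injective.

By the Hahn--Banach theorem, each $\vf\in\cM_A$ has a {\it
representing measure}, that is, a probability measure $\mu$ on $G$
with $f(\vf)=\int f\,d\mu$ for $f\in A$. Such measures are called {\it
multiplicative}. The {\it hull} $\wh H$ of a closed set $H\subseteq G$
consists of all $\vf$ such that $|f(\vf)|\le\sup_H|f|$ for $f\in A$.
Equivalently, $\vf$ has a representing measure on $H$.

For $\tau\in\cR$ we apply $\vf$ to the matrix elements and obtain the
operator
\[
\tau(\vf)=\int_G\tau(g)\,d\mu(g).
\]
These operators determine $\vf$, and the topology of $\cM_A$ is that
of the convergence of each of them. For $v\in V_\tau$, expanding the
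square gives
\begin{equation}\label{var}
\int_G\|\tau(g)v-\tau(\vf)v\|^2\,d\mu(g)=\|v\|^2-\|\tau(\vf)v\|^2.
\end{equation}

Let $m_H$ be the Haar probability measure of a closed subgroup $H$.
The operator $\int\tau\,dm_H$ is the orthogonal projection onto the
space $V_\tau^H$ of $H$-fixed vectors. Hence $m_H$ is multiplicative
if and only if
\begin{equation}\label{mult}
(V_\tau\otimes V_\sigma)^H=V_\tau^H\otimes V_\sigma^H
\quad\text{for all }\tau,\sigma\in\cR.
\end{equation}

Gothic letters denote Lie algebras. We use the following standard
facts on a compact Lie group $H$ (see \cite{BD}). Its maximal tori are
conjugate, so a normal torus lies in all of them. A surjective
homomorphism maps maximal tori onto maximal tori. A one parameter
subgroup which commutes with a maximal torus lies in it. If $H$ is
connected, then the maximal tori cover $H$ and are maximal abelian
subgroups. Finally, $(h,\xi)\mapsto h\exp(i\xi)$ is a diffeomorphism
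of $H\times\frh$ onto the complexification $H_\bbC$, and the
representations of $H$ extend holomorphically to $H_\bbC$.

\section{The maximal ideal space as a semigroup}

A family of operators $x_\tau$ in $V_\tau$, $\tau\in\cR$, will be
called {\it compatible} if
\begin{equation}\label{comp}
x_{\mathbf1}=1,\qquad x_{\tau\otimes\sigma}=x_\tau\otimes x_\sigma,
\qquad a\,x_\tau=x_\sigma a
\end{equation}
for all $\tau,\sigma\in\cR$ and all intertwining operators
$a:V_\tau\to V_\sigma$. Products of compatible families are
compatible. So are their adjoints, because $a^*$ is an intertwining
operator together with $a$.

\begin{lemma}\label{tann}
The map $\vf\mapsto(\tau(\vf))_{\tau\in\cR}$ is a bijection of $\cM_A$
onto the set of compatible families of contractions.
\end{lemma}

\begin{proof}
Only the surjectivity needs a proof. Let $(x_\tau)$ be such a family.
It gives an operator in each finite dimensional right invariant
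subspace $W\subseteq A_\fin$. Inclusions of these subspaces are
intertwining operators, so we get one operator $X$ in $A_\fin$, which
is a contraction for the $L^2$-norm. The multiplication maps
$W\otimes W'\to WW'$ are also intertwining. Hence $X$ is a unital
endomorphism of the algebra $A_\fin$, and
\[
\|Xf\|_{L^{2n}}^{\,n}=\|X(f^n)\|_{L^2}\le\|f^n\|_{L^2}\le\|f\|^n .
\]
Taking $n$-th roots and letting $n\to\infty$, we get
$\|Xf\|\le\|f\|$. Thus $f\mapsto Xf(e)$ extends to a point
$\vf\in\cM_A$. For fixed $w\in V_\tau$, the map
$v\mapsto\scal{\tau(\cdot)v}{w}$ intertwines $\tau$ with the right
translations. So $X$ sends $\scal{\tau(\cdot)v}{w}$ to
$\scal{\tau(\cdot)x_\tau v}{w}$, and evaluation at $e$ gives
$\tau(\vf)=x_\tau$.
\end{proof}

From now on we identify $\vf$ with its family.

\begin{theorem}\label{semi}
The formulas $\tau(\vf\psi)=\tau(\vf)\tau(\psi)$ and
$\tau(\vf^*)=\tau(\vf)^*$ make $\cM_A$ a compact topological semigroup
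with unit $e$ and a continuous involution. The product and the
involution are induced by the convolution and the inversion of
representing measures. The map $G\to\cM_A$ is a homomorphism, and
$g^*=g^{-1}$.
\end{theorem}

\begin{proof}
The operations are well defined by Lemma~\ref{tann}, and they are
continuous in each $\tau$. The rest follows from the formula
$\tau(\vf)=\int\tau\,d\mu$.
\end{proof}

\section{Idempotents and antisymmetry}

Let $\cI_A$ be the set of idempotents of $\cM_A$, with $j\le k$
meaning $jk=kj=j$. An idempotent contraction is an orthogonal
projection. So for $j\in\cI_A$ we have $j^*=j$, and $\tau(j)$ is the
orthogonal projection onto a subspace $V_\tau^j$. Put
\[
G_j=\{g\in G: gj=j\},\qquad N_j=\{g\in G: gj=jg\},\qquad G^j=N_jj.
\]
Thus $G_j$ is the closed subgroup which fixes all the spaces
$V_\tau^j$ pointwise.

\begin{proposition}\label{idem}
Let $j,k\in\cI_A$.
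\begin{itemize}
\item[\rm a)] $V_\tau^j=V_\tau^{G_j}$ for all $\tau\in\cR$; in other
words, $m_{G_j}$ represents $j$.
\item[\rm b)] $j\le k$ if and only if $G_j\supseteq G_k$.
\item[\rm c)] $N_j$ is the normalizer of $G_j$, and $G^j$ is a compact
group isomorphic to $N_j/G_j$.
\item[\rm d)] Every subset of $\cI_A$ has a greatest lower bound. In
particular, there is a least idempotent $\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu$ represent $j$. Applying (\ref{var}) to the vectors
$v\in V^j_\tau$, we get $\supp\mu\subseteq G_j$. Hence $\tau(j)$ fixes
$V_\tau^{G_j}$, which proves a). Assertion b) follows from a). By a),
$j$ is determined by $G_j$, and clearly $G_{gjg^{-1}}=gG_jg^{-1}$. So
$N_j$ is the normalizer of $G_j$. The homomorphism $g\mapsto gj$ of
$N_j$ has kernel $G_j$, and c) follows.

The powers of $jkj$ converge to the family of projections onto
$V_\tau^j\cap V_\tau^k$. Hence finite subsets of $\cI_A$ have greatest
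lower bounds. For any $I\subseteq\cI_A$, the bounds of the finite
subsets of $I$ converge to the family of projections onto
$\bigcap_{j\in I}V_\tau^j$. This proves d).
\end{proof}

The following criterion is known (see \cite[Theorem~8]{G06} and the
references there). It is a direct consequence of Schur's lemma.

\begin{theorem}\label{anti}
These conditions are equivalent:
{\rm a)} $A$ is antisymmetric;
{\rm b)} $m_G$ is multiplicative;
{\rm c)} the semigroup $\cM_A$ has a zero.
\end{theorem}

\begin{proof}
Assume a). It suffices to check (\ref{mult}) for $H=G$ and irreducible
$\tau,\sigma$. If $(V_\tau\otimes V_\sigma)^G\ne0$, then
$\sigma\cong\bar\tau$. The real and imaginary parts of the matrix
elements of $\tau$ then belong to $A$, so $\tau$ and $\sigma$ are
trivial. This proves b). Conversely, if b) holds and $f\in A$ is real,
then $\int f^2\,dm_G=(\int f\,dm_G)^2$, so $f$ is constant.

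The point represented by $m_G$ is a zero, because $\mu*m_G=m_G*\mu=m_G$
for every probability measure $\mu$. Conversely, a zero $j$ has
$G_j=G$, and b) follows from Proposition~\ref{idem},~a).
\end{proof}

\section{Rays and polar decomposition}

Let $\cS_A$ be the set of $s\in\cM_A$ such that $\tau(s)\ge0$ for all
$\tau\in\cR$. If $s\in\cS_A$ and $F:[0,1]\to\bbC$ is a multiplicative
function with $F(1)=1$, then the family $F(\tau(s))$ is compatible.
Indeed, intertwining operators respect the eigenspaces of $s$, and
eigenvalues multiply in tensor products.

For $z\in\bbC$, define $s^z$ by taking $F(t)=t^z$ for $t>0$ and
$F(0)=0$. Define $s^\infty$ by taking for $F$ the indicator function
of $\{1\}$. By Lemma~\ref{tann}, $s^z\in\cM_A$ for $\Re z\ge0$, and
$s^0,s^\infty\in\cI_A$. The operator $\tau(s^0)$ projects onto the
range of $\tau(s)$.

A {\it ray} is a continuous homomorphism $\gamma:[0,\infty)\to\cM_A$
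with $\gamma(t)^*=\gamma(t)$ for all $t$. It {\it starts} at the
idempotent $\gamma(0)$.

\begin{theorem}\label{rays}
The rays are exactly the maps $t\mapsto s^t$, where $s\in\cS_A$. The
map $z\mapsto s^z$ is the only continuous extension of such a ray to
the halfplane $\Re z\ge0$ along which all $f\in A$ are holomorphic for
$\Re z>0$. It is a homomorphism, and $s^z\to s^\infty$ as
$\Re z\to\infty$.
\end{theorem}

\begin{proof}
For a ray $\gamma$ we have
$\gamma(t)=\gamma(t/2)^*\gamma(t/2)\in\cS_A$. Nonnegative roots of
operators are unique, so $\gamma(t)=\gamma(1)^t$ for rational $t>0$,
and for all $t\ge0$ by continuity. Further, $\tau(s^z)=\sum t^zp_t$,
where $t$ runs over the positive eigenvalues of $\tau(s)$ and $p_t$
are the spectral projections. This formula and the density of
$A_\fin$ show that $z\mapsto s^z$ has the stated properties. The
uniqueness follows from the identity theorem.
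\end{proof}

We write $\gamma(\infty)=\gamma(1)^\infty$ and say that $\gamma$ {\it
ends} at this idempotent.

\begin{theorem}[\rm Polar decomposition]\label{polar}
Each $\vf\in\cM_A$ can be written as $gs$ with $g\in G$ and
$s\in\cS_A$. The factor $s$ is unique, and $g$ is unique up to right
multiplication by $G_j$, where $j=s^0$.
\end{theorem}

\begin{proof}
Necessarily $s=(\vf^*\vf)^{1/2}$. The family $u=\vf s^{-1}$ is
compatible, and $\tau(u)$ is the partial isometry in the polar
decomposition of $\tau(\vf)$; its initial space is $V^j_\tau$. Hence
$u\in\cM_A$ and $\vf=us$. Take any $g$ in the support of a
representing measure of $u$. By (\ref{var}), $\tau(g)=\tau(u)$ on
every $V_\tau^j$. So $u=gj$ and $\vf=gs$. Finally, $gs=hs$ is
equivalent to $gj=hj$.
\end{proof}

\begin{corollary}\label{unit}
If $u^*u=uu^*=j\in\cI_A$, then $u\in G^j$. If $\vf\psi\in G$, then
$\vf,\psi\in G$.
\end{corollary}

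\begin{proof}
In the first case $u=gj$ and $gjg^{-1}=uu^*=j$. In the second, the
contractions $\tau(\vf)$ and $\tau(\psi)$ have a unitary product, so
they are unitary and the first case applies with $j=e$.
\end{proof}

\section{The case of Lie groups}

In this section $G$ is a compact Lie group, not necessarily connected,
and $T$ is a maximal torus of $G$. For $j\in\cI_A$, let $Z_j$ be the
identity component of the centre of $G_j$.

\begin{lemma}\label{det}
Let $H\subseteq G$ be a closed subgroup such that $m_H$ is
multiplicative, and let $Z$ be the identity component of the centre of
$H$. Then $V_\tau^Z=V_\tau^H$ for all $\tau\in\cR$. In particular,
$m_{Z_j}$ represents $j$ for every $j\in\cI_A$.
\end{lemma}

\begin{proof}
Let $U$ be the orthogonal complement of $V_\tau^H$ in $V_\tau^Z$. It
is $H$-invariant. Suppose that $d=\dim U>0$, and consider the
character $\chi(h)=\det(\tau(h)|_U)$ of $H$, which is trivial on $Z$.
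Using an invariant inner product in $\frh$, write
$d\chi=i(\zeta,\cdot\,)$. The vector $\zeta$ is $\Ad(H)$-fixed, so it
belongs to $\frz$, where $d\chi$ vanishes. Hence $\zeta=0$, and
$\chi^n=1$ for some $n\ge1$.

Thus $H$ fixes the line $(\bigwedge^dU)^{\otimes n}\subseteq
U^{\otimes dn}$ pointwise. By (\ref{mult}), this line lies in
$(V_\tau^H)^{\otimes dn}$, which is orthogonal to $U^{\otimes dn}$.
This is a contradiction. The last assertion follows by
Proposition~\ref{idem},~a).
\end{proof}

\begin{theorem}[\rm Antisymmetry]\label{torus}
For connected $G$, these conditions are equivalent:
\begin{itemize}
\item[\rm a)] $A$ is antisymmetric;
\item[\rm b)] the uniform closure of $A|_T$ is antisymmetric;
\item[\rm c)] $m_T$ is multiplicative on $A$.
\end{itemize}
If they hold, then $m_T$ represents $\epsilon$.
\end{theorem}

\begin{proof}
Assume a). By Theorem~\ref{anti}, Lemma~\ref{det} applies to $H=G$.
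Since $Z\subseteq T\subseteq G$, it gives $V_\tau^T=V_\tau^G$ for all
$\tau\in\cR$. Thus $m_T$ and $m_G$ agree on $A$. This proves c) and
the last assertion. Theorem~\ref{anti}, applied on $T$, shows that c)
implies b).

Assume b), and let $f\in A$ be real. For each $g\in G$, the function
$x\mapsto f(gxg^{-1})$ belongs to $A$, so it equals $f(e)$ on $T$. The
conjugates of $T$ cover $G$, hence $f$ is constant.
\end{proof}

Fix $j\in\cI_A$. The compact Lie group $G^j$ acts in $V_\tau^j$. We
denote this representation, its differential and its holomorphic
extension by $\tau^j$. These representations separate the points of
$G^j$. Since $G^j$ is a compact Lie group and $\cR$ is closed under
sums, one of them is faithful. Put
\begin{align*}
C^j&=\{\xi\in\frg^j:\ i\tau^j(\xi)\le0\ \text{ for all }\tau\in\cR\},\\
P^j&=\{x\in G^j_\bbC:\ \|\tau^j(x)\|\le1\ \text{ for all }\tau\in\cR\}.
\end{align*}
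Let $\frl^j$ be the linear span of $C^j$, and $\Int C^j$ the interior
of $C^j$ in $\frl^j$. As $C^j$ is $\Ad(G^j)$-invariant, $\frl^j$ is an
ideal. Let $L^j$ and $L^j_\bbC$ be the connected Lie subgroups
corresponding to $\frl^j$ and $\frl^j_\bbC$, taken with their own Lie
group topologies.

\begin{theorem}[\rm Cones and analytic structure]\label{cone}
Let $j\in\cI_A$.
\begin{itemize}
\item[\rm a)] $C^j$ is an $\Ad(G^j)$-invariant closed convex cone, and
it is pointed: $C^j\cap(-C^j)=\{0\}$.
\item[\rm b)] $P^j$ is a semigroup, and $P^j=G^j\exp(iC^j)$. The map
$x\mapsto(\tau^j(x)\tau(j))_{\tau\in\cR}$ embeds it in $\cM_A$ as a
topological semigroup.
\item[\rm c)] The formula $\gamma(t)=\exp(it\xi)$ gives a bijection of
$C^j$ onto the set of rays starting at $j$. The map
$\xi\mapsto s=\exp(i\xi)$ is a bijection of $C^j$ onto
$\{s\in\cS_A: s^0=j\}$. For $t\in\bbR$ and any lift
$\eta\in\frn_j$ of $\xi$,
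\[
s^{-it}=\exp(t\xi)=\exp(t\eta)j=j\exp(t\eta).
\]
\item[\rm d)] The interior $D^j$ of $P^j\cap L^j_\bbC$ in $L^j_\bbC$
is a semigroup and a nonempty domain of complex dimension
$\dim\frl^j$. All functions of $A$ are holomorphic on $D^j$.
\end{itemize}
In particular, $\cM_A=\bigcup_{j\in\cI_A}G\exp(iC^j)$, and $D^j$
defines a nontrivial analytic structure in $\cM_A$ whenever $C^j\ne0$.
\end{theorem}

\begin{proof}
a) If $\pm\xi\in C^j$, then all $\tau^j(\xi)$ vanish, so $\xi=0$. The
other properties are clear from the definition.

b) The set $P^j$ is a semigroup by its definition. For $h\in G^j$ and
$\xi\in\frg^j$, the norm of $\tau^j(h\exp i\xi)$ equals that of
$e^{i\tau^j(\xi)}$, which is at most $1$ exactly when
$i\tau^j(\xi)\le0$. Hence $P^j=G^j\exp(iC^j)$. The identities
(\ref{comp}) for the family $\tau^j(x)\tau(j)$ hold for $x\in G^j$ and
are holomorphic in $x$, so they hold on $G^j_\bbC$. By
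Lemma~\ref{tann}, we get a continuous homomorphism $P^j\to\cM_A$. It
is an embedding, since $h$ and $\xi$ are recovered continuously from
the polar decomposition of $\tau^j(h\exp i\xi)$ for a faithful
$\tau^j$.

c) If $\xi\in C^j$, then $s=\exp(i\xi)$ belongs to $\cS_A$, $s^0=j$,
and $s^z=\exp(iz\xi)$ for $\Re z\ge0$. Conversely, let $s\in\cS_A$ and
$s^0=j$. By Corollary~\ref{unit}, $t\mapsto s^{-it}$ is a one
parameter subgroup of $G^j$. So it equals $\exp(t\xi)$ for a unique
$\xi\in\frg^j$. Differentiation gives
$i\tau^j(\xi)=\log(\tau(s)|_{V^j_\tau})\le0$. Thus $\xi\in C^j$ and
$s=\exp(i\xi)$. The statement on rays follows from
Theorem~\ref{rays}, and the one on lifts from the homomorphism
$N_j\to G^j$.

d) The interior of a subsemigroup of a topological group is a
semigroup. The ideal $\frl^j$ is the direct sum of a central ideal and
a compact semisimple one. So $(h,\xi)\mapsto h\exp(i\xi)$ restricts to
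a diffeomorphism $L^j\times\frl^j\to L^j_\bbC$. By b),
$D^j=L^j\exp(i\Int C^j)$, which is nonempty and connected. The
functions of $A_\fin$ are holomorphic on $D^j$, and the other
functions of $A$ are their uniform limits.

The formula for $\cM_A$ follows from c) and Theorem~\ref{polar}.
\end{proof}

We next construct rays. A {\it weight} of a torus $Z$ is a functional
$\lambda$ on $\frz$ such that $\tau(\xi)v=i\lambda(\xi)v$ for some
vector $v\ne0$ and all $\xi\in\frz$. The weights lie in a lattice.

\begin{lemma}\label{half}
Let $\Lambda$ be a subsemigroup of a lattice in a finite dimensional
real vector space. Suppose that $\Lambda\cap(-\Lambda)=\{0\}$ and
$\Lambda\ne\{0\}$. Then some linear functional is nonnegative on
$\Lambda$ and does not vanish on it identically.
\end{lemma}

\begin{proof}
Otherwise the convex cone generated by $\Lambda$ is the whole linear
span of $\Lambda$. Take $\lambda\in\Lambda\setminus\{0\}$. By
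Carath\'eodory's theorem, $-\lambda$ is a nonnegative combination of
linearly independent elements of $\Lambda$. Its coefficients are then
rational. So $\pm n\lambda\in\Lambda$ for some $n\ge1$, a
contradiction.
\end{proof}

A {\it chain of length $n$ from $k$ to $j$} is a sequence of
nonconstant rays $\gamma_1,\dots,\gamma_n$ such that $\gamma_1(0)=k$,
$\gamma_l(\infty)=\gamma_{l+1}(0)$ for $l<n$, and
$\gamma_n(\infty)=j$. If $k=j$, we allow $n=0$.

\begin{theorem}[\rm Chains of rays]\label{chain}
If $j\le k$ in $\cI_A$, then there is a chain from $k$ to $j$ whose
length satisfies
\[
n\le\dim Z_j-\dim(Z_j\cap G_k)\le\dim G_j-\dim G_k .
\]
Each of its rays $\gamma_l$ is generated by the image in
$\frg^{\gamma_l(0)}$ of some $\xi_l\in\frz_j$.
\end{theorem}

\begin{proof}
Since $G_k\subseteq G_j$, the torus $Z_j$ centralizes $G_k$. Hence it
lies in $N_k$ and acts in the spaces $V_\tau^k$. Its weights in these
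spaces form a semigroup $\Lambda_k$, because
$V^k_\tau\otimes V_\sigma^k=V^k_{\tau\otimes\sigma}$. If $v\in V_\tau$
and $w\in V_\sigma$ have weights $\lambda$ and $-\lambda$, then
$v\otimes w$ is $Z_j$-fixed. By Lemma~\ref{det}, it lies in
$V_\tau^j\otimes V_\sigma^j$, so $\lambda=0$. Thus
$\Lambda_k\cap(-\Lambda_k)=\{0\}$.

If $\Lambda_k=\{0\}$, then $V_\tau^k\subseteq V_\tau^{Z_j}=V_\tau^j$
for all $\tau$, and $k=j$. Otherwise Lemma~\ref{half} gives
$\xi\in\frz_j$ which is nonnegative on $\Lambda_k$ and not identically
zero there. Its image in $\frg^k$ is a nonzero element of $C^k$. The
corresponding ray multiplies the vectors of weight $\lambda$ in
$V_\tau^k$ by $e^{-t\lambda(\xi)}$. So it ends at the idempotent $k'$
which projects onto the sum of the weight spaces in $V_\tau^k$ with
$\lambda(\xi)=0$. Therefore $j\le k'$, and
$\Lambda_{k'}=\{\lambda\in\Lambda_k:\lambda(\xi)=0\}$ spans a smaller
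space than $\Lambda_k$.

Repeating this step, we reach $j$ after at most
$\dim\operatorname{span}\Lambda_k$ rays. The elements of $\Lambda_k$
vanish on $\frz_j\cap\frg_k$, and $\frz_j/(\frz_j\cap\frg_k)$ embeds
in $\frg_j/\frg_k$. This gives both inequalities.
\end{proof}

\begin{corollary}
The cone $C^k$ is nonzero for every idempotent $k\ne\epsilon$, and
$C^\epsilon=0$.
\end{corollary}

\begin{proof}
For $k\ne\epsilon$, take the first ray of a chain from $k$ to
$\epsilon$. A nonconstant ray ends strictly below its starting point,
so none starts at $\epsilon$.
\end{proof}

\begin{example}\rm
For the algebra on $\mathrm U(m)$ mentioned in the introduction, the
first bound for a chain from $e$ to $\epsilon$ is $1$, whereas the
second one, which is the bound of \cite{G06}, is $m^2$. For the
algebra on $\bbT^m$ spanned by the lexicographically nonnegative
characters in $\bbZ^m$, every chain from $e$ to $\epsilon$ has length
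$m$, so both bounds are attained.
\end{example}

It remains to study $\wh T$. Its points are those with a representing
measure on $T$. Hence $\wh T$ is an abelian subsemigroup of $\cM_A$,
and every $\vf$ which commutes with $T$ commutes with $\wh T$.

\begin{lemma}\label{pois}
Let $S$ be a maximal torus of $N_j$. If $\xi\in C^j$ has a lift $\eta$
in the Lie algebra of $S$, then $\exp(i\xi)\in\wh S$. In particular,
$j\in\wh S$.
\end{lemma}

\begin{proof}
The torus $Z_j$ is normal in $N_j$, so $Z_j\subseteq S$. The
eigenvalues of $\tau(\eta)$ in $V_\tau^j$ are of the form $ix$ with
$x\ge0$, and $\int_\bbR e^{itx}\frac{dt}{\pi(1+t^2)}=e^{-x}$ for such
$x$. By Lemma~\ref{det},
\[
\tau(\exp i\xi)=\int_\bbR\int_{Z_j}\tau(\exp(t\eta)z)\,dm_{Z_j}(z)\,
\frac{dt}{\pi(1+t^2)}\quad\text{for all }\tau\in\cR .
\]
This exhibits a representing measure on $S$.
\end{proof}

\begin{theorem}[\rm Cartan subsemigroups]\label{cartan}
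The hull of $T$ has the following properties.
\begin{itemize}
\item[\rm a)] Every $s\in\cS_A$ is conjugate under $G$ to a point of
$\wh T$.
\item[\rm b)] Suppose that $\vf$ commutes with $\wh T$. Let $\vf=gs$
be a polar decomposition, and $j=s^0$. Then $s,j\in\wh T$, and $gj$ is
an element of $G^j$ which commutes with $T$.
\item[\rm c)] If all the groups $G^j$, $j\in\cI_A$, are connected,
then the abelian subsemigroup $\wh T$ is maximal.
\end{itemize}
\end{theorem}

\begin{proof}
In a) and b), write $s=\exp(i\xi)$ with $\xi\in C^j$, $j=s^0$.

a) A lift of $\xi$ is tangent to some maximal torus $S$ of $N_j$. Then
$s\in\wh S$ by Lemma~\ref{pois}, and $S$ is conjugate to a subgroup of
$T$.

b) The torus $T$ commutes with $\vf$ and $\vf^*$. Hence it commutes
with all the families $s^z$ and with $u=\vf s^{-1}=gj$. In particular,
$T$ is a maximal torus of $N_j$, and $Tj$ is a maximal torus of $G^j$.
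The group $\exp(t\xi)=s^{-it}$ commutes with $Tj$, so $\xi$ has a lift
in $\frt$. Lemma~\ref{pois} gives $s,j\in\wh T$. Consequently, $u$
commutes with $j$, that is, $jgj=gj$. So the unitary operators
$\tau(g)$ preserve the spaces $V_\tau^j$, which means that $g\in N_j$.

c) In the notation of b), $Tj$ is now a maximal abelian subgroup of
$G^j$. Hence $gj\in Tj\subseteq\wh T$, and $\vf=(gj)s\in\wh T$.
\end{proof}

\section{Spherical orbits in Banach spaces}

Let a compact connected Lie group $G$ act linearly and strongly
continuously in a complex Banach space $E$. Let $v\in E$, and let $K$
be its stabilizer. The orbit $Gv$ is {\it spherical} if $C(G/K)$ is
multiplicity free or, equivalently, if $\dim V_\tau^K\le1$ for all
irreducible representations $\tau$ of $G$.

In this section only, we use one result of finite dimensional
invariant theory. Let $u\ne0$ be a vector in a finite dimensional
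unitary representation $W$ of $G$, with $\scal{\xi u}{u}=0$ for all
$\xi\in\frg$. The Kempf--Ness theorem \cite{KN} says that the orbit
$G_\bbC u$ is closed. Invariants separate closed orbits
\cite[Ch.~1, \S2]{MFK}, so $p(u)\ne0$ for some invariant homogeneous
polynomial $p$ of positive degree on $W$. Our use of the normalizer of
$K$ follows the known derivation of Luna's closed orbit criterion from
this theorem.

\begin{theorem}\label{hm}
Suppose that $Gv$ is spherical and that all continuous invariant
homogeneous polynomials of positive degree on $E$ vanish at $v$. Then
there are closed subspaces $E_1\supseteq\dots\supseteq E_{n+1}$,
vectors $v_l\in E_l$ with $v_1=v$ and $v_{n+1}=0$, and commuting
elements $\xi_1,\dots,\xi_n\in\frg$ with the following properties. For
$l\le n$ and $t\ge0$, the operators $\xi_l$ and $e^{it\xi_l}$ are
defined on a dense subspace of $E_l$, the latter extends to a bounded
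operator in $E_l$, and
\[
\lim_{t\to+\infty}e^{it\xi_l}v_l=v_{l+1}.
\]
\end{theorem}

\begin{proof}
Let $N$ be the normalizer of $K$, and $H$ a maximal torus of $N$. Let
$w_\tau$ be the nonzero isotypical components of $v$. Their closed
linear span $E_1$ contains $v$. Each $w_\tau$ is $K$-fixed. Since
$\dim V_\tau^K\le1$, it generates an irreducible $G$-module $W_\tau$,
and $N$ preserves the line $\bbC w_\tau$. Let $\lambda_\tau$ be the
weight of $H$ on this line.

We claim that no nonempty finite sum $\sum_{\tau\in F}n_\tau
\lambda_\tau$ with positive integers $n_\tau$ is zero. Suppose that
one is. Give $W=\bigoplus_{\tau\in F}W_\tau$ the invariant inner
product with $\|w_\tau\|^2=n_\tau$, and put
$u=\sum_{\tau\in F}w_\tau$. Using an invariant inner product in
$\frg$, define $\zeta\in\frg$ by
\[
i(\zeta,\xi)=\scal{\xi u}{u}=\sum_{\tau\in F}\scal{\xi w_\tau}{w_\tau},
\qquad\xi\in\frg .
\]
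The last expression shows that $\zeta$ is $\Ad(N)$-fixed. So
$\exp(\bbR\zeta)$ commutes with $K$ and with $H$. Hence it lies in
$N$, and then in $H$. It follows that
$(\zeta,\zeta)=\sum n_\tau\lambda_\tau(\zeta)=0$. By the result quoted
above, $p(u)\ne0$ for an invariant homogeneous polynomial $p$ of
positive degree on $W$. Averaging a continuous projection $E\to W$
over $G$, we get an equivariant one, $Q$. It commutes with the
isotypical projections, so $Qv=u$. Then $p\circ Q$ contradicts the
hypothesis, and the claim is proved.

Let $B$ be the invariant algebra on $H$ generated by the characters
with weights $\lambda_\tau$. By the claim and (\ref{mult}), $m_H$ is
multiplicative on $B$. So it represents the least idempotent
$\epsilon$ of $\cM_B$. For $\vf\in\cM_B$ with a representing measure
$\mu$, let $\pi(\vf)=\int_Hh\,d\mu(h)$, acting in $E_1$. These
operators are uniformly bounded, and $\pi(\vf)$ multiplies $w_\tau$ by
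the value at $\vf$ of the corresponding character. Hence $\pi$ is a
well defined, strongly continuous representation of $\cM_B$. The claim
also shows that all $\lambda_\tau\ne0$, so $\pi(\epsilon)=0$.

By Theorem~\ref{chain}, there is a chain $\gamma_1,\dots,\gamma_n$
from $e$ to $\epsilon$, generated by some $\xi_l\in\frh$. Put
$E_l=\pi(\gamma_l(0))E_1$ and $v_l=\pi(\gamma_l(0))v$ for $l\le n$,
and $E_{n+1}=0$, $v_{n+1}=0$. The space $E_l$ is the closed span of
some of the $w_\tau$, and $e^{it\xi_l}$ agrees with $\pi(\gamma_l(t))$
on these vectors. Finally,
$\pi(\gamma_l(t))v_l\to\pi(\gamma_l(\infty))v=v_{l+1}$ as
$t\to+\infty$.
\end{proof}

\end{document}
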